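\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SYM}{\mathsf{SYM}}
\newcommand{\THR}{\mathsf{THR}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\acz}{\mathsf{AC}^0}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bL}{\bm{L}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bv}{\bm{v}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
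\DeclareMathOperator{\polylog}{polylog}
\newcommand{\pparagraph}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Servedio--Tan revisited:\\
A short proof of correlation bounds and pseudorandom generators\\
for $\{\SYM,\THR\}\circ\acz$ circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Servedio and Tan \cite{ST18} showed that size-$S$ constant-depth circuits with a symmetric or threshold gate on top can be $\eps$-fooled with seed length $2^{O(\sqrt{\log S})}+\polylog(1/\eps)$. Their proof, and its later sharpening by Kumar \cite{Kum25}, rest on H{\aa}stad's multi-switching lemma, on multiparty protocols for the top gate, and on a hard function padded with gadgets that protect it from restrictions.

We give a short, self-contained proof with seed length
\[
2^{O(\sqrt{\log S})}\cdot\log^2(1/\eps)\ \le\ 2^{O(\sqrt{\log S})}+(\log(1/\eps))^{2.01}.
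\]
A Fourier expansion removes the top gate. The hard function is plain multiplication of polynomials over $\F_2$. The correlation bound then follows from two expectations over one ordinary random restriction, and we compute both from scratch. No protocols, extractors or concentration inequalities are used.
\end{abstract}

\section{Introduction}

One $\SYM$ gate (any symmetric function) or $\THR$ gate (any linear threshold function) above a layer of $\AND$ gates already makes a rich model. These depth-two circuits include sparse $\F_2$ polynomials and sparse polynomial threshold functions, and at quasipolynomial size they include $\mathsf{ACC}^0$ \cite{BT94}. Luby, Veli\v{c}kovi\'c, and Wigderson \cite{LVW93} fooled size-$S$ $\SYM\circ\AND$ circuits with seed length $2^{O(\sqrt{\log(S/\eps)})}$. Twenty-five years later, Servedio and Tan obtained an exponentially better dependence on $\eps$, even with $\acz$ circuits in place of the $\AND$ gates.

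\begin{theorem}[Servedio--Tan 2018]\label{thm:ST}
Size-$S$ $\SYM\circ\acz$ and $\THR\circ\acz$ circuits are $\eps$-fooled by an explicit pseudorandom generator (PRG) whose seed has $2^{O(\sqrt{\log S})}+\polylog(1/\eps)$ bits.
\end{theorem}

This paper gives a simpler proof of Theorem~\ref{thm:ST}. We prove it in the following form. The exponent $2.01$ matches \cite{Kum25}; the exponent in \cite{ST18} is $4.01$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix a depth $d$. For all $S\ge n\ge2$ and $0<\eps\le1/2$, an explicit PRG with seed length
\[
2^{O(\sqrt{\log S})}\cdot\log^2(1/\eps)\ \le\ 2^{O(\sqrt{\log S})}+(\log(1/\eps))^{2.01}
\]
$\eps$-fools all size-$S$ $\{\SYM,\THR\}\circ\acz_d$ circuits over $\zo^n$.
\end{theorem}

The convention $S\ge n$ is that of \cite[Appendix~A]{ST18}. The proof occupies Sections~\ref{sec:prelim}--\ref{sec:endgame} and Appendix~\ref{sec:NW}. It assumes no result from circuit or communication complexity, and the citations in it serve only to give credit.

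\subsection{Earlier PRGs and correlation bounds}

Each generator in Table~\ref{tab:prior} comes from a correlation bound by the construction of Nisan and Wigderson \cite{NW94}. Viola \cite{Vio07} reached size $n^{\Omega(\log n)}$, with quasipolynomially small correlation. Lovett and Srinivasan \cite{LS11} reached exponentially small correlation, for smaller circuits. Servedio and Tan achieved both at once by bringing in the multi-switching lemma \cite{Has14}. All three papers use the Razborov--Wigderson function \cite{RW93}, a generalized inner product of parities. Kumar \cite{Kum25} kept the restriction argument of \cite{ST18} and improved the exponents by replacing the parities with extractors for bit-fixing sources.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
& Top gate & Size & Correlation & Seed length\\ \hline
\cite{Vio07} & $\SYM,\THR$ & $n^{c_d\log n}$ & $n^{-c_d\log n}$ & $2^{O(\sqrt{\log(S/\eps)})}$\\ \hline
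\cite{LS11} & $\SYM$ & $n^{c_d\log\log n}$ & $\exp(-n^{1-o(1)})$ & $2^{O(\frac{\log S}{\log\log S})}+\log^{2+o(1)}(1/\eps)$\\ \hline
\cite{LS11} & $\THR$ & $n^{c_d\log\log n}$ & $\exp(-n^{1/2-o(1)})$ & $2^{O(\frac{\log S}{\log\log S})}+\log^{4+o(1)}(1/\eps)$\\ \hline
\cite{ST18} & $\SYM,\THR$ & $n^{c\log n}$ & $\exp(-\Omega(n^{0.499}))$ & $2^{O(\sqrt{\log S})}+\log^{4.01}(1/\eps)$\\ \hline
\cite{Kum25} & $\SYM,\THR$ & $n^{c\log n}$ & $\exp(-\Omega(n^{0.999}))$ & $2^{O(\sqrt{\log S})}+\log^{2.01}(1/\eps)$\\ \hline\hline
{\bf Here} & $\SYM,\THR$ & $n^{c\log n}$ & $\exp(-n^{0.999})$ & $2^{O(\sqrt{\log S})}+\log^{2.01}(1/\eps)$\\ \hline
\end{tabular}
\caption{Bounds for one gate on top of $\acz_d$. The $\THR$ case of the first row is observed in \cite{ST18}.}
\label{tab:prior}
\end{table}

\subsection{The correlation bound behind the generator}

Our argument also recovers the main technical result of \cite{ST18}, their Theorem~3, with Kumar's exponent.

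\begin{theorem}\label{thm:corr}
For some absolute constant $\tau>0$ and some polynomial-time computable $H:\zo^n\to\zo$, the following holds for every fixed $d$ and all large $n$. If $F$ is a $\{\SYM,\THR\}\circ\acz_d$ circuit of size at most $n^{\tau\log n}$, then
\[
\Pr_{\bx\leftarrow\zo^n}[F(\bx)=H(\bx)]\le\frac12+\exp(-n^{0.999}).
\]
\end{theorem}

\pparagraph{Circuits with many $\SYM$ or $\THR$ gates.}
A few more lines, given in Appendix~\ref{sec:many}, extend both theorems.

\begin{theorem}\label{thm:many}
Theorem~\ref{thm:corr} remains true for depth-$d$ circuits of size $n^{\tau\log n}$ with up to $n^{0.999}$ $\SYM$ or $\THR$ gates in arbitrary positions. Size-$S$ depth-$d$ circuits with $u$ such gates are $\eps$-fooled by an explicit PRG with seed length $2^{O(\sqrt{\log S})}\cdot(u+\log(1/\eps))^2$.
\end{theorem}

For comparison, \cite{ST18} allows $n^{0.249}$ such gates, and \cite{Kum25} allows $n^{0.999}$ $\SYM$ gates or $n^{0.499}$ $\THR$ gates.

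\subsection{The shape of the argument}

Call $\exp(\ii\sum_g\theta_g\,g(x))$ a \emph{phase}, where $g$ ranges over the gates of an $\acz$ circuit and the $\theta_g$ are real. A $\{\SYM,\THR\}\circ\acz$ circuit is exactly a linear combination of phases, with coefficients whose total magnitude is polynomial in its size. So we only need to consider phases. Our hard function is
\[
H(y,x_1,\dots,x_k)=\langle y,\ x_1x_2\cdots x_k\rangle,
\]
where the $x_j$ are multiplied as polynomials over $\F_2$. Call a function \emph{$k$-local} if it is a finite product of complex-valued factors, each of modulus at most $1$ and each depending on fewer than $k$ input bits. We choose $y$ at random, apply a random restriction to $x$, and estimate two quantities.

\begin{enumerate}
\item[(1)] {\bf The phase splits into few local pieces.} The restricted phase is a sum of $N$ functions that are $k$-local, where $\Ex[N]\le2^d$ (Section~\ref{sec:simplify}).
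\item[(2)] {\bf The target is uncorrelated with each piece.} The restricted $(-1)^H$ has correlation at most $\beta$ with every $k$-local function, where $\Ex[\beta]$ is exponentially small (Section~\ref{sec:target}).
\end{enumerate}

The correlation of $H$ with the phase is then at most $\Ex[\min(1,N\beta)]\le\sqrt{\Ex[N]\Ex[\beta]}$ (Section~\ref{sec:endgame}).

\subsection{How this proof differs from \cite{ST18,Kum25}, and what it borrows}

We keep the outline of the earlier proofs: random restrictions, then the Nisan--Wigderson generator. Inside that outline there are three savings.

\pparagraph{The target needs no protection.}
In \cite{ST18} the restriction has three stages: a random restriction, a walk down a decision tree, and a further restriction that trims the bottom fan-in. The last two depend on the circuit. One must show that a copy of generalized inner product survives all three, and the trimming must be chosen at each leaf to suit both the circuit and the target. The parities of \cite{ST18} and the extractors of \cite{Kum25} are there to make the target survive. Here the target sees only an ordinary random restriction, because indicators of subcubes are local and can be absorbed into the pieces in (1). Its hardness comes down to the fact that $\F_2[T]$ has no zero divisors.

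\pparagraph{The top gate needs no protocol.}
The earlier proofs use the protocol of H{\aa}stad and Goldmann \cite{HG91} for $\SYM$ and the randomized protocol of Nisan \cite{Nis93} for $\THR$. One Fourier expansion replaces both. It has no error, which is why Theorem~\ref{thm:many} tolerates as many $\THR$ gates as $\SYM$ gates.

\pparagraph{Depth reduction needs only a first moment.}
We bound the expected number of subcubes in a partition. These expectations multiply from layer to layer, so there are no failure events or growing depth budgets to track, and there is no trimming stage. The one-layer bound, Lemma~\ref{lem:layer}, is a first-moment form of the multi-switching lemma of \cite{Has14,IMP12}. We do not claim it as a new phenomenon. It is the form the argument needs, and its full proof fits on a page.

\pparagraph{Borrowed ideas.}
The encoding in Lemma~\ref{lem:layer} is Razborov's \cite{Raz95}. Fixing a full assignment first and listing the dangerous sets of free variables is due to Kelley \cite{Kel21}, and Lyu \cite{Lyu22} applied it to multi-switching. Subcubes and leaves are counted in \cite{IMP12,Ros17}. Chukhin has a related expectation bound for a single CNF; see \cite[Section~3]{LZ26}.

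Our $H$ is a variant of the finite field multiplication function of Ford and G\'al \cite{FG05}, which also appears, composed with extractors, in \cite{Kum25}. For $k=2$ it is the trilinear function of Goldreich and Tal \cite{GT18}. Li and Zhong \cite{LZ26}, following Chukhin, use that function under random restrictions for $\acz$ lower bounds, and they too absorb subcube indicators into narrow CNFs.

Fourier expansion of threshold functions is a standard tool in pseudorandomness \cite{GKM15}. Writing a decision tree under the top gate as a sum over its paths comes from \cite{HM04}. Fact~\ref{fact:box} is the inequality behind the lower bound of Babai, Nisan, and Szegedy \cite{BNS92}; see \cite{CT93,VW08}.

\subsection{Relation to \cite{CHLLTV26}}

Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHLLTV26} recently proved exponential correlation bounds for Boolean-valued polynomials of degree well beyond $\log n$. They deduce PRGs with polylogarithmic seed length for sparse $\F_2$ polynomials and for $\acz[q]$, where $q$ is a fixed prime power. This supersedes Theorem~\ref{thm:ST} when the top gate is a parity. To our knowledge it does not extend to general $\SYM$ or $\THR$ gates. We do not improve the dependence on $S$ for these gates either.

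\section{Preliminaries}\label{sec:prelim}

Boldface marks random variables, and $\bx\leftarrow X$ means that $\bx$ is uniform on the set $X$. Logarithms are base $2$, and $\ii=\sqrt{-1}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the depth $d\ge1$. Size bounds are always at least $2$.

\pparagraph{Circuits.}
The gates of an $\acz$ circuit are \emph{sources} (literals or constants) and $\AND$/$\OR$ gates of unbounded fan-in. Its size is the number of gates, sources included. The \emph{height} of a gate is the length of the longest path to it from a source, and $\acz_d$ means that all heights are at most $d$. We identify a gate with the $\zo$-valued function it computes. A size-$s$ $\{\SYM,\THR\}\circ\acz_d$ circuit applies a symmetric function, or a threshold function with arbitrary real weights, to a set of gates of an $\acz_d$ circuit of size at most $s$.

\pparagraph{Pseudorandomness.}
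A map $G:\zo^\ell\to\zo^n$ \emph{$\eps$-fools} $f:\zo^n\to\mathbb{C}$ if $|\Ex[f(G(\bz))]-\Ex[f(\bx)]|\le\eps$ for uniform $\bz$ and $\bx$. It is \emph{explicit} if it is computable in time polynomial in $n$ and the seed length $\ell$.

\pparagraph{Restrictions.}
We identify a restriction $\rho\in\{0,1,*\}^n$ with the subcube of strings consistent with it. If $a$ assigns values to some free variables of $\rho$, then $\rho a$ is the resulting smaller subcube. To draw $\brho\leftarrow\calR_p$, draw $\bz\leftarrow\zo^n$ and an independent set $\bL\subseteq[n]$ that contains each index independently with probability $p$. Leave the variables in $\bL$ free and fix the rest according to $\bz$. Given $\brho$, the string $\bz$ is uniform on the subcube $\brho$.

\subsection{Symmetric and threshold gates as sums of phases}

An \emph{$(s,d)$-phase} is a function $\Phi=\exp(\ii\sum_g\theta_g\,g)$, where $g$ ranges over the gates of an $\acz_d$ circuit of size at most $s$ and each $\theta_g$ is real. A function has \emph{$(s,d)$-weight} at most $W$ if it equals $\sum_\alpha c_\alpha\Phi_\alpha$ for some $(s,d)$-phases $\Phi_\alpha$ and complex numbers $c_\alpha$ with $\sum_\alpha|c_\alpha|\le W$.

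\begin{fact}\label{fact:top}
A size-$s$ $\{\SYM,\THR\}\circ\acz_d$ circuit $F$ has $(s,d)$-weight $O(s\log s)$. All the phases used are over the $\acz_d$ part of $F$.
\end{fact}

\begin{proof}
Let $g_1,\dots,g_t$ feed the top gate, so $t\le s$. We will write $F=\one_I(\sum_ja_jg_j\bmod M)$ with integers $a_j$ and $I\subseteq\mathbb{Z}_M$. The Fourier expansion $\one_I(v)=\sum_{-M/2<\alpha\le M/2}c_\alpha e^{2\pi\ii\alpha v/M}$, in which every $|c_\alpha|\le1$, then writes $F$ as a combination of phases. For a $\SYM$ gate, take all $a_j=1$ and $M=t+1$.

A $\THR$ gate can be given integer weights with $|a_j|\le(t+1)!$ \cite{MTT61}. (Take a vertex of the nonempty polyhedron of pairs $(a,b)$ with $a\cdot v-b\ge0$ for accepted $v\in\zo^t$ and $a\cdot v-b\le-1$ for rejected $v$, and clear the denominator in Cramer's rule.) The sum $\sum_ja_jg_j$ lies in a range of $M=1+\sum_j|a_j|$ consecutive integers, so we can take $I$ to be a cyclic interval. For $\alpha\ne0$, summing a geometric series gives $|c_\alpha|\le1/|M\sin(\pi\alpha/M)|\le1/(2|\alpha|)$. Hence $\sum_\alpha|c_\alpha|\le2+\ln M=O(s\log s)$.
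\end{proof}

\subsection{Repeated Cauchy--Schwarz}

\begin{fact}\label{fact:box}
Let $X=X_1\times\dots\times X_k$ be a finite product set and let $f:X\to\mathbb{R}$. For each $j\in[k]$, let $\phi_j:X\to\mathbb{C}$ have modulus at most $1$ and not depend on the $j$-th coordinate. Then
\[
\Big|\Ex_{X}[f\phi_1\cdots\phi_k]\Big|^{2^k}\le\Ex_{\bx^0,\bx^1\leftarrow X}\Big[\prod_{\omega\in\zo^k}f(\bx_1^{\omega_1},\dots,\bx_k^{\omega_k})\Big].
\]
\end{fact}

\begin{proof}
If $k=1$, then $\phi_1$ is constant and the right side is $\Ex[f]^2$. If $k>1$, write $x=(x',x_k)$. Since $\phi_k$ depends only on $x'$, Cauchy--Schwarz gives
\begin{align*}
\big|\Ex[f\phi_1\cdots\phi_k]\big|^2
&\le\Ex_{\bx'}\Big|\Ex_{\bx_k}[f\phi_1\cdots\phi_{k-1}]\Big|^2\\
&\le\Ex_{\bx_k^0,\bx_k^1}\Big|\Ex_{\bx'}\Big[f(\bx',\bx_k^0)f(\bx',\bx_k^1)\prod_{j<k}\phi_j(\bx',\bx_k^0)\overline{\phi_j(\bx',\bx_k^1)}\Big]\Big|.
\end{align*}
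Raise both sides to the power $2^{k-1}$, use Jensen's inequality, and apply the induction hypothesis to the inner expectation.
\end{proof}

\section{Ingredient (1): Every gate is shallow on a few subcubes}\label{sec:simplify}

Let $\calF$ be a family of Boolean functions and let $k\ge1$. Define $N_k(\calF,\rho)$ to be the least number of parts in a partition of $\rho$ into subcubes such that, on each part, every $f\in\calF$ has a decision tree of depth less than $k$. This section proves the following.

\begin{lemma}\label{lem:circuit}
Let $\calG$ be the set of gates of an $\acz_d$ circuit of size at most $s$, and let
\begin{equation}\label{eq:p}
p=s^{-1/k}\cdot(96\lceil\log s\rceil)^{-d}.
\end{equation}
Then $\Ex_{\brho\leftarrow\calR_p}[N_k(\calG,\brho)]\le2^d$.
\end{lemma}

We start with a single layer.

\begin{lemma}\label{lem:layer}
Let $\calF$ be a family of at most $s$ DNFs of width at most $w$, where $w\ge1$. If $p\le s^{-1/k}/(48w)$, then $\Ex_{\brho\leftarrow\calR_p}[N_k(\calF,\brho)]\le2$.
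\end{lemma}

\begin{proof}
Discard contradictory terms, and order the terms of each DNF. Call a restriction $\pi$ \emph{bad} if some $f\in\calF$ has no decision tree of depth less than $k$ on $\pi$. For each bad $\pi$ fix such an $f$, and consider the following algorithm for evaluating $f$ on $\pi$.
\begin{quote}
Take the first term not falsified by the known values, namely $\pi$ and the answers so far. If there is none, output $0$. If all its variables are known, output $1$. Otherwise query all its unknown variables, and repeat.
\end{quote}
Some complete run makes at least $k$ queries. Fix one, and let $B(\pi)$ be the set of variables it queries. Let $\sigma(\pi)$ assign to each variable in $B(\pi)$ the value demanded by the term that caused it to be queried. For $z\in\zo^n$ define
\[
\calB(z)=\{B(\pi):\ \pi\text{ is bad and }z\in\pi\sigma(\pi)\}.
\]

\pparagraph{First step: the lists $\calB(z)$ are short.}
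Suppose $z\in\pi\sigma(\pi)$ and $|B(\pi)|=b$. Record the DNF $f$. For each of the $b$ queries, record its position within its term, its answer, and whether it is the last query for that term. There are at most $s(4w)^b$ possible records.

The record and $z$ determine $B(\pi)$, as follows. Starting from $z$, find the first term of $f$ that the current string satisfies. Read from the record which of its variables were queried, overwrite them with their answers, and repeat until the record is used up. To see that this is correct, note that at the start of each round the current string agrees with the values then known to the run, and agrees with $\sigma(\pi)$ on the variables still to be queried. It therefore satisfies the term that the run takes next and falsifies all earlier terms.

Every set in $\calB(z)$ has size at least $k$. So for every $z$,
\begin{equation}\label{eq:list}
\sum_{B\in\calB(z)}(4p)^{|B|}\le\sum_{b\ge k}s(16wp)^b\le\sum_{b\ge k}3^{-b}\le\frac12.
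\end{equation}

\pparagraph{Second step: counting subcubes.}
Grow a tree of subcubes from the root $\rho$. A bad node $\pi$ has one child $\pi a$ for each $a\in\zo^{B(\pi)}$, and the other nodes are leaves. The leaves partition $\rho$, so $N_k(\calF,\rho)$ is at most the number of nodes. It suffices to show that the expected number of nodes at level $t$ is at most $2^{-t}$ for every $t\ge0$.

A \emph{history} is a sequence $h=(B_1,a_1,\dots,B_t,a_t)$ of pairwise disjoint sets $B_j\subseteq[n]$ and assignments $a_j\in\zo^{B_j}$. Put $|h|=\sum_j|B_j|$. Say that $h$ \emph{fits} $z$ if $B_j\in\calB(z^j)$ for every $j$, where $z^j$ is $z$ overwritten by $a_1,\dots,a_{j-1}$. This notion does not refer to the root $\rho$.

Draw $\brho$ from $(\bz,\bL)$ as in Section~\ref{sec:prelim}, and condition on $\brho$. A node at level $t$ is specified by a history $h$, in which $B_j=B(\pi_j)\subseteq\bL$ for the ancestors $\pi_j=\brho a_1\cdots a_{j-1}$. With conditional probability $2^{-|h|}$, the string $\bz$ agrees with all of $\sigma(\pi_1),\dots,\sigma(\pi_t)$. In that case $\bz^j\in\pi_j\sigma(\pi_j)$ for every $j$, so $h$ fits $\bz$. Averaging over $\brho$, and then using the independence of $\bL$ and $\bz$, we get
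\[
\Ex[\#\text{nodes at level }t]
\le\Ex_{\bz,\bL}\Big[\sum_{h\text{ fits }\bz}2^{|h|}\cdot\one[B_1\cup\dots\cup B_t\subseteq\bL]\Big]
=\Ex_{\bz}\Big[\sum_{h\text{ fits }\bz}(2p)^{|h|}\Big].
\]
Sum over $(B_t,a_t)$ first, then over $(B_{t-1},a_{t-1})$, and so on. There are $2^{|B_j|}$ choices of $a_j$, so by (\ref{eq:list}) each of the $t$ sums contributes a factor of at most $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Let $w=\lceil\log s\rceil$. Put $k_j=w$ and $p_j=1/(96w)$ for $1\le j<d$, and put $k_d=k$ and $p_d=s^{-1/k}/(96w)$. Since $s^{1/w}\le2$, we have $p_j\le s^{-1/k_j}/(48w)$ for all $j$. Let $\brho_0$ be the whole cube, and obtain $\brho_j$ by applying $\calR_{p_j}$ to the free variables of $\brho_{j-1}$. Then $\brho_d$ has distribution $\calR_p$.

For $j=1,\dots,d$ we build a partition $\calP_j$ of $\brho_j$ into subcubes on which all gates of height at most $j$ have decision trees of depth less than $k_j$. Start from $\calP_0=\{\brho_0\}$, and note that sources have decision trees of depth at most $1\le w$.

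Condition on the first $j-1$ stages, and let $Q\in\calP_{j-1}$. On $Q$, each gate of height less than $j$ has a decision tree of depth at most $w$, so both it and its negation are width-$w$ DNFs. Hence each gate of height at most $j$ agrees on $Q$ with a width-$w$ DNF or with the negation of one. Apply Lemma~\ref{lem:layer} to these DNFs, viewed as functions on the cube $\brho_{j-1}$. It gives a partition of $\brho_j$ with at most $2$ parts in expectation. Intersect each part with $Q$, and let $\calP_j$ consist of the nonempty intersections over all $Q$. Then $\Ex|\calP_j|\le2\Ex|\calP_{j-1}|$, and so $\Ex|\calP_d|\le2^d$.
\end{proof}

\section{Ingredient (2): Polynomial multiplication under random restrictions}\label{sec:target}

Identify a bit string with the polynomial in $\F_2[T]$ that has those bits as coefficients. For $x=(x_1,\dots,x_k)\in(\zo^m)^k$, the product $x_1\cdots x_k$ has degree less than $km$, so it is a string in $\zo^{km}$. For $y\in\zo^{km}$ define
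\[
H_{k,m}(y,x)=\langle y,\ x_1x_2\cdots x_k\rangle\bmod2.
\]
This is a polynomial-time computable function of $2km$ bits. For a restriction $\rho$ of the $km$ bits of $x$, let
\[
\beta(y,\rho)=\sup_{\Psi\ k\text{-local}}\ \Big|\Ex_{\bx\leftarrow\rho}\big[(-1)^{H_{k,m}(y,\bx)}\Psi(\bx)\big]\Big|.
\]

\begin{lemma}\label{lem:target}
For independent $\by\leftarrow\zo^{km}$ and $\brho\leftarrow\calR_p$, we have $\Ex[\beta(\by,\brho)]\le2\exp(-pm/2^{k+1})$.
\end{lemma}

\begin{proof}
The subcube $\rho$ is a product of $k$ sets, one for each block $x_j$. Each factor of a $k$-local function $\Psi$ reads fewer than $k$ bits, so it misses some block. Grouping the factors gives $\Psi=\phi_1\cdots\phi_k$ as in Fact~\ref{fact:box}. By the distributive law, $\sum_{\omega}x_1^{\omega_1}\cdots x_k^{\omega_k}=\prod_j(x_j^0+x_j^1)$. Therefore
\[
\beta(y,\rho)^{2^k}\le\Ex_{\bx^0,\bx^1\leftarrow\rho}\big[(-1)^{\langle y,\,\bv_1\cdots\bv_k\rangle}\big],\qquad\text{where }\bv_j=\bx_j^0+\bx_j^1.
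\]
Averaging over $\by$ and $\brho$ turns the right side into $\Pr[\bv_1\cdots\bv_k=0]$. Over the choice of $\brho,\bx^0,\bx^1$, the bits of each $\bv_j$ are independent, and each equals $1$ with probability $p/2$. A product of nonzero polynomials is nonzero, so
\[
\Ex\big[\beta(\by,\brho)^{2^k}\big]\le k(1-p/2)^m\le ke^{-pm/2}.
\]
The lemma follows from Jensen's inequality and $k^{1/2^k}\le2$.
\end{proof}

\section{Bounding the correlation by combining the two expectations}\label{sec:endgame}

\begin{proposition}\label{prop:phase}
Let $k\ge2$ and let $p$ be given by (\ref{eq:p}). Every $(s,d)$-phase $\Phi$ on $2km$ bits satisfies
\[
\Big|\Ex_{\by,\bx}\big[(-1)^{H_{k,m}(\by,\bx)}\Phi(\by,\bx)\big]\Big|\le2^d\exp(-pm/2^{k+2}).
\]
\end{proposition}

\begin{proof}
Fix $y$ and $\rho$. Let $\calG_y$ be the set of gates of the circuit underlying $\Phi$, with $y$ substituted. Take a partition of $\rho$ with $N=N_k(\calG_y,\rho)$ parts. On a part $Q$, each gate $g$ has a decision tree of depth less than $k$, and $g$ is the sum of the indicators $\one_\lambda$ of the accepting paths $\lambda$ of that tree. Thus
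\[
\one_Q(x)\,\Phi(y,x)=\one_Q(x)\prod_g\prod_\lambda e^{\ii\theta_g\one_\lambda(x)}.
\]
This function is $k$-local, because $\one_Q$ is a product of literals and $k\ge2$. Summing over $Q$ shows that $|\Ex_{\bx\leftarrow\rho}[(-1)^{H_{k,m}}\Phi]|\le N\beta$, where $\beta=\beta(y,\rho)$. The same quantity is also at most $1$, so it is at most $\sqrt{N\beta}$.

A uniform point of $\brho\leftarrow\calR_p$ is a uniform string. Averaging over $\by$ and $\brho$ and applying Cauchy--Schwarz gives
\[
\big|\Ex[(-1)^{H_{k,m}}\Phi]\big|\le\Ex\big[\sqrt{N\beta}\big]\le\sqrt{\Ex[N]\Ex[\beta]}\le\sqrt{2^d\cdot2\exp(-pm/2^{k+1})}.
\]
The last step uses Lemma~\ref{lem:circuit} for each $y$, and Lemma~\ref{lem:target}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $\delta=0.0004$, $\tau=\delta^2$, $k=\lceil\delta\log n\rceil$ and $m=\lfloor n/(2k)\rfloor$. Let $H$ apply $H_{k,m}$ to the first $2km$ input bits. For $s=n^{\tau\log n}$ we have $s^{1/k}\le n^\delta$ and $2^k\le2n^\delta$, so
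\[
pm/2^{k+2}=\Omega\big(n^{0.9992}/(\log n)^{2d+1}\big).
\]
Apply Proposition~\ref{prop:phase} to each setting of the unused bits. For large $n$, every $(s,d)$-phase $\Phi$ on $n$ bits satisfies
\begin{equation}\label{eq:final}
\big|\Ex[(-1)^H\Phi]\big|\le\exp(-n^{0.9991}).
\end{equation}
The constant $1$ is a phase, so by Fact~\ref{fact:top} the function $(-1)^F=1-2F$ has $(s,d)$-weight $\exp(O(\log^2n))$. Hence $2\Pr[F=H]-1=\Ex[(-1)^H(-1)^F]\le\exp(-n^{0.999})$ for large $n$.
\end{proof}

\appendix

\section{From the correlation bound to the generator: Proof of Theorem~\ref{thm:main}}\label{sec:NW}

We use the generator and hybrid argument of \cite{NW94}, applied directly to phases.

\begin{lemma}\label{lem:NW}
Let $S\ge n\ge2$, $W\ge1$ and $0<\eps\le1/2$. An explicit PRG with seed length $2^{O(\sqrt{\log S})}\log^2(W/\eps)$ $\eps$-fools every function on $\zo^n$ of $(S,d)$-weight at most $W$.
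\end{lemma}

\begin{proof}
Let $s=4S^2$ and $k=\lceil\sqrt{\log s}\rceil\ge2$. Let $p$ be given by (\ref{eq:p}) with $d+2$ in place of $d$, so that $1/p=2^{O(\sqrt{\log S})}$. Set
\[
m=\big\lceil2^{k+2}p^{-1}\ln(2^{d+2}nW/\eps)\big\rceil,\qquad r=2km.
\]
By Proposition~\ref{prop:phase}, every $(s,d+2)$-phase $\Phi'$ on $r$ bits satisfies
\begin{equation}\label{eq:hard}
\big|\Ex[(-1)^{H_{k,m}}\Phi']\big|\le\eps/(nW).
\end{equation}

\pparagraph{The generator.}
Take a prime $q$ with $r\le q\le2r$, and distinct polynomials $P_1,\dots,P_n$ over $\F_q$ of degree at most $\log n$. (For instance, use the binary expansions of $0,\dots,n-1$ as coefficient vectors.) The seed $z$ is an array of bits indexed by $[r]\times\F_q$, and output bit $j$ is
\[
G_j(z)=H_{k,m}\big(z_{1,P_j(1)},\dots,z_{r,P_j(r)}\big).
\]
This is explicit, and the seed length is $rq\le8k^2m^2=2^{O(\sqrt{\log S})}\log^2(W/\eps)$. Any two output bits read at most $\log n$ common seed bits.

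\pparagraph{The analysis.}
By linearity it suffices to fool each $(S,d)$-phase $\Phi$ with error $\eps/W$. Starting from a uniform $\bU\in\zo^n$, replace $\bU_j$ by $G_j(\bz)$ for $j=1,\dots,n$ in turn. Step $j$ changes the expectation of $\Phi$ by
\[
\tfrac12\Ex\big[(-1)^{G_j(\bz)}(\Phi_0-\Phi_1)\big],\qquad\text{where }\Phi_b=\Phi\big(G_1(\bz),\dots,G_{j-1}(\bz),b,\bU_{j+1},\dots,\bU_n\big).
\]
Fix $\bU$ and the seed bits that $G_j$ does not read. Each earlier output bit now depends on at most $\log n$ of the remaining $r$ bits. So that output bit and its negation each have a DNF with at most $n+1+2\log n\le4n$ gates. Substituting these DNFs and the fixed bits for the sources of $\Phi$ shows that $\Phi_0$ and $\Phi_1$ are $(s,d+2)$-phases in the $r$ bits that $G_j$ reads. By (\ref{eq:hard}), each of the $n$ steps changes the expectation by at most $\eps/(nW)$ in absolute value.
\end{proof}

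Theorem~\ref{thm:main} follows by taking $W=O(S\log S)$ from Fact~\ref{fact:top}. The additive form of the seed length comes from the inequality $XY^2\le X^{201}+Y^{2.01}$ for $X,Y\ge1$, which one checks separately for $X\le Y^{0.01}$ and $X>Y^{0.01}$. \qed

\section{Proof of Theorem~\ref{thm:many}: Many $\SYM$ and $\THR$ gates}\label{sec:many}

In the spirit of \cite{Vio07,LS11}, we split into cases according to the values of the special gates. Let $F$ have size at most $s$ and depth at most $d$, and let $A_1,\dots,A_u$ be its $\SYM$ and $\THR$ gates in topological order. For $b\in\zo^u$, let $C_b$ be the $\acz_d$ circuit obtained by replacing each $A_j$ with the constant $b_j$. Let $F_b$ be the output gate of $C_b$. Let $A_{j,b}$ be the symmetric or threshold function of $A_j$, applied to the gates of $C_b$ that used to feed $A_j$.

By induction on $j$, the equations $A_{j,b}(x)=b_j$ all hold exactly when $b=(A_1(x),\dots,A_u(x))$. Hence
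\[
F=\sum_{b\in\zo^u}F_b\cdot\prod_{j=1}^u\one[A_{j,b}=b_j].
\]
For fixed $b$, each of the $u+1$ factors is a symmetric or threshold function of gates of $C_b$. A product of phases over $C_b$ is again a phase over $C_b$. So by Fact~\ref{fact:top}, $F$ has $(s,d)$-weight at most
\[
2^u\cdot O(s\log s)^{u+1}=s^{O(u+1)}.
\]
For $s=n^{\tau\log n}$ and $u\le n^{0.999}$ this is $\exp(O(n^{0.999}\log^2n))$, and (\ref{eq:final}) gives the correlation bound as in Section~\ref{sec:endgame}. For $s=S$, Lemma~\ref{lem:NW} with $W=S^{O(u+1)}$ gives the generator. \qed

\end{document}
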